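# Exponentially long suppression of relative flow by multiple domains in two-component Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study for how long, and up to what force, the domains of an immiscible two-component Bose-Einstein condensate can block the relative flow driven by a magnetic field gradient. We treat the time-dependent Gross-Pitaevskii equations for any number of domains in hydrostatic equilibrium, in one dimension or in a tube with reflecting sides. The ratio $\epsilon$ of the healing length to the system length is small. If the Bond number of every domain wall is below one, we prove that a well-prepared state keeps both centers of mass fixed, to exponential accuracy, for a time $e^{c/\epsilon}$. If one Bond number exceeds one, the state is nonlinearly unstable. The threshold does not involve the domain width, and in one dimension every such state is long-lived.

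## I. INTRODUCTION

The flow of a phase-separated fluid depends on how its phases are arranged. Immiscible Bose-Einstein condensates (BECs) are well suited to studying this dependence, because a magnetic field gradient exerts a different force on each spin component. Long-lived spin domains were observed in sodium [1], and their decay was described by a Fowler-Nordheim formula for tunneling through a static mean-field barrier [2]. Eto *et al.* found in $^{87}$Rb that multiple domains suppress the relative center of mass (c.m.) motion [3]. They estimated the limit of this effect by equating the Zeeman energy across a domain with the interaction energy. Later work addressed bouncing and penetration [4] and the oscillation of a single small domain under a constant force [5,6].

The components can also pass each other through the Rayleigh-Taylor instability, which was predicted for BECs in Refs. [7,8] and has recently been observed [9]. For one interface, Kobyakov *et al.* found numerically that this route gives way to interpenetration in channels narrower than the capillary cutoff [10].

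In this paper, we derive the suppression of flow, a lower bound on its duration, and its threshold from the time-dependent Gross-Pitaevskii (GP) equations. To each wall we assign a Bond number, the ratio of buoyancy to the capillary restoring force. When all these numbers are below one, a stack of domains persists for a time exponentially long in the inverse force. When one of them is above one, the stack is unstable. The number of domains and the immiscible couplings are arbitrary, and the Zeeman energy across a domain need not be small.

The capillary criterion itself is classical, and Wilke proved it for two viscous fluids in a cylinder [11]. For the GP equations, existing stability theorems concern a single wall, either free or in a small localized potential [12,13]. Their energy arguments do not apply here. Domains of the same component generally have different chemical potentials, so a stack is not even a critical point of the energy at fixed atom numbers. Bambusi and Sacchetti reached exponential times for one weakly nonlinear condensate in fixed external wells [14]. In our problem the nonlinearity is strong, and the barriers are themselves fluids that can move and bend. We combine two standard tools: Agmon's tunneling estimate [15] for low-frequency excitations, and conservation of the Bogoliubov norm for those that cross the barriers.

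Section II introduces the model. Section III contains the results and their proofs, and Sec. IV concludes.

## II. MODEL AND THEORETICAL PROCEDURES

In units $\hbar=2m=1$, the GP equations are

$$
i\partial_t\Psi_j=\left[-\Delta+V_j(\epsilon z)+g_{j1}|\Psi_1|^2+g_{j2}|\Psi_2|^2\right]\Psi_j,\qquad j=1,2, \tag{1}
$$

with $g_{11},g_{22}>0$ and $g_{12}=g_{21}>\sqrt{g_{11}g_{22}}$. They are posed in the tube $\Omega=\epsilon^{-1/2}\Sigma\times(0,1/\epsilon)$ with Neumann boundary conditions. The cross section $\Sigma$ is an interval or a bounded convex planar region, and $\lambda$ is its lowest nonzero Neumann eigenvalue. The one-dimensional equations are included by omitting $\Sigma$ and setting $\lambda=\infty$.

The potentials $V_j(Z)$, with $Z=\epsilon z$, are smooth and convex on $[0,1]$. An example is $V_j=V_0(Z-\frac12)^2-jFZ$, the axial trap and gradient of Ref. [3]. In this scaling the force is of order $\epsilon$, and the tube width is comparable to the capillary length. An unimpeded atom would cross a domain in a time of order $1/\epsilon$.

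Choose $K\ge2$ and $0=Z_0<Z_1<\dots<Z_K=1$. Domain $k$ is $Z_{k-1}\le Z\le Z_k$ and contains component $j(k)$, which alternates with $k$. With $g_k=g_{j(k)j(k)}$, its Thomas-Fermi density and pressure are

$$
n_k(Z)=\frac{\mu_k^0-V_{j(k)}(Z)}{g_k},\qquad P_k=\tfrac12g_kn_k^2 . \tag{2}
$$

We call these data a *stack* if, at each wall $Z_k$ with $1\le k<K$, both densities are positive and $P_k=P_{k+1}$. For any wall positions, every sufficiently large $\mu_1^0$ determines a stack.

By concavity, $n_k>0$ throughout each interior domain. If $n_1(0)\le0$ or $n_K(1)\le0$, the cloud has a *free edge*, as in a harmonic trap. In that case we also assume $V_j''>0$.

We use the following result of Alama *et al.* (Secs. 2 and 3 of Ref. [12]). For each wall, the equations

$$
\begin{aligned}
-Y_L''+\{g_k[Y_L^2-n_k(Z_k)]+g_{12}Y_R^2\}Y_L&=0,\\
-Y_R''+\{g_{k+1}[Y_R^2-n_{k+1}(Z_k)]+g_{12}Y_L^2\}Y_R&=0
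\end{aligned} \tag{3}
$$

have a positive energy-minimizing solution $Y^k=(Y_L,Y_R)$ on the line. It converges exponentially to $(\sqrt{n_k(Z_k)},0)$ at $-\infty$ and to $(0,\sqrt{n_{k+1}(Z_k)})$ at $+\infty$. The linearization $\ell^Y$ of Eq. (3) is nonnegative, and zero is an isolated simple eigenvalue with eigenfunction $Y'$. We choose the origin so that $Y_L'(0)\neq0$.

The tension, buoyancy, and Bond number of the wall are

$$
\sigma_k=2\int|Y^{k\prime}|^2dx,\qquad b_k=P_k'(Z_k)-P_{k+1}'(Z_k),\qquad \mathrm{Bo}_k=\frac{b_k}{\lambda\sigma_k}. \tag{4}
$$

Throughout, the stack is fixed and $\epsilon$ is sufficiently small. Positive constants $c,C$ are independent of $\epsilon$, and "exponentially small" means $O(e^{-c/\epsilon})$. The norm $\|\cdot\|$ is that of $L^2$, and $H^2$ includes the Neumann condition.

Since $\Omega$ is convex, $\|u\|_{H^2}\le C(\|\Delta u\|+\|u\|)$ [16]. Also, $H^2$ is an algebra with a uniform constant. Equation (1) therefore has a unique solution for as long as its $H^2$ norm stays finite.

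## III. THEORETICAL RESULTS

### A. Preparation of the multiple-domain state

We first give each domain its own wave function. Fix a small $\eta>0$ with $6\eta<\min_k(Z_k-Z_{k-1})$. Let $I_k$ be domain $k$, as an interval in $z$, extended by $3\eta/\epsilon$ beyond each of its walls. Functions on $I_k$ obey Dirichlet conditions at the added ends and Neumann conditions at the tube ends, and are extended by zero. We solve

$$
-\phi_k''+(W_{j(k)}-\mu_k)\phi_k=0\ \text{ on }I_k,\qquad W_j=V_j(\epsilon z)+\sum_lg_{j\,j(l)}\phi_l^2 . \tag{5}
$$

The *barrier* of domain $k$ is the part of $I_k$ farther than a constant $x_0$ from that domain.

**Lemma 1.** For suitable $\eta,x_0,\omega_0>0$, Eq. (5) has a solution with $\mu_k=\mu_k^0+O(\epsilon)$. Each $\phi_k$ is positive inside $I_k$ and uniformly bounded in $C^3(I_k)$, and the following hold.

(i) For $x=z-Z_k/\epsilon$ with $|x|\le2\epsilon^{-1/2}$, we have $(\phi_k,\phi_{k+1})=Y^k(x)+O(\epsilon^{1/2})$. The first two derivatives agree with those of $Y^k$ up to $O(\epsilon)$.

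(ii) In the barrier, $W_{j(k)}-\mu_k\ge2\omega_0$, and $\phi_k$ and its first three derivatives decay exponentially with the distance from the domain.

(iii) If domain 1 has a free edge, $V_{j(1)}$ in Eq. (5) is modified, away from the walls and tube ends, by a term exponentially small in $C^2$. Within this domain $\phi_1(z)\le C\phi_1(z')$ for $z<z'$, and $\phi_1$ is exponentially small on compact subsets of $\{Z:n_1(Z)<0\}$. The mirror statement holds for domain $K$.

*Proof.* Suppose first that there is no free edge. Set

$$
\Phi_k=\sqrt{n_k(\epsilon z)}\;\frac{Y_L^k(z-Z_k/\epsilon)}{\sqrt{n_k(Z_k)}}\;\frac{Y_R^{k-1}(z-Z_{k-1}/\epsilon)}{\sqrt{n_k(Z_{k-1})}},
$$

omitting the factor for an absent wall. Correct it by $O(\epsilon)$ in $C^2$ near the endpoints to meet the boundary conditions. By Eq. (3), its residual in Eq. (5) with $\mu_k=\mu_k^0$ consists of terms $O(\epsilon)$ and $O(\epsilon|x|e^{-c|x|})$. The residual is thus uniformly $O(\epsilon)$.

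Write $\phi=\Phi+h$ and $\mu_k=\mu_k^0+\nu_k$, imposing $\nu_1=0$ and $h_k(Z_k/\epsilon)=0$ for $k<K$. Let $\ell^\Phi$ be the linearization at $\Phi$. The map

$$
(h,\nu)\mapsto\ell^\Phi h-(\nu_k\Phi_k)_k
$$

from $C^2\times\mathbb R^{K-1}$ to $C^0$ has index zero, since there are $K-1$ added unknowns and $K-1$ constraints.

Its inverse is uniformly bounded. Otherwise there is a sequence with $\epsilon\to0$ and $\|h\|_\infty+|\nu|=1$ whose images tend to zero. Near each wall, a subsequence converges locally to a bounded solution of $\ell^Yh=(\nu_kY_L,\nu_{k+1}Y_R)$. Pairing with $Y'$ gives $\nu_kn_k(Z_k)=\nu_{k+1}n_{k+1}(Z_k)$, so the limiting $\nu$ vanishes.

A bounded solution of $\ell^Yh=0$ decays, because the matrix potential is positive definite at infinity. It is therefore a multiple of $Y'$, and the constraint makes it zero. Beyond a fixed distance from the walls, the matrix potential of $\ell^\Phi$ has a positive, uniformly dominant diagonal. The maximum principle now gives $\|h\|_\infty\to0$, a contradiction.

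The contraction principle yields a solution with $\|h\|_{C^2}+|\nu|=O(\epsilon)$, which proves (i). To the right of wall $k$, pressure balance gives

$$
W_{j(k)}-\mu_k=(g_{12}-\sqrt{g_{11}g_{22}})\,n_{k+1}(Z_k)+O(\eta+e^{-cx_0}+\epsilon)
$$

in the barrier, and the left side is analogous. Outside the barrier $\phi_k\ge c$. Positivity and decay in the barrier follow from the maximum principle, and the derivative bounds follow from Eq. (5).

Now let domain 1 have a free edge. Choose $Z_a<Z_b<Z_1$ just inside the cloud, with $n_1'>0$ on $[0,Z_b]$, and take $3\eta<Z_1-Z_b$. Carry out the above construction with the tube cut at $Z_a$. On $[0,Z_b/\epsilon]$, let $\rho$ be the positive energy-minimizing Neumann solution of

$$
-\rho''+(V_{j(1)}-\mu_1+g_1\rho^2)\rho=0 .
$$

By the maximum principle, $\rho$ is bounded and is exponentially small on compact subsets of $\{n_1<0\}$. It is nondecreasing: $\rho'$ vanishes at both ends, and the positive definite linearized operator maps it to $-\epsilon V_{j(1)}'\rho\ge0$. The operator $-\partial_z^2+V_{j(1)}-\mu_1+g_1\rho^2$ is nonnegative. Testing it on a bump of width $c/\epsilon$ just to the left of $Z_a/\epsilon$ gives $\rho(Z_a/\epsilon)\ge c$.

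On $[Z_a,Z_b]/\epsilon$, the ratio $\theta=\phi_1/\rho$ satisfies $(\rho^2\theta')'=g_1\rho^4\theta(\theta+1)(\theta-1)$. Hence $\theta-1$ and its derivatives are exponentially small in the middle third. Joining $\rho$ to $\phi_1$ there with a smooth cutoff gives (iii). ∎

To assemble the physical fields, add two auxiliary labels $k=K+1,K+2$, one for each component. For these, $I_k$ is the whole axis, $\phi_k=0$, and $\mu_k=\mu_*$, a constant below all $W_j-1$ and all the other $\mu_l$.

Choose smooth functions $\chi_k(\epsilon z)$ with $\sum_{j(k)=j}\chi_k^2=1$ for each $j$. For $k\le K$, let $\chi_k=1$ within $\eta/\epsilon$ of domain $k$ and $\chi_k=0$ beyond $2\eta/\epsilon$. We call each slab between these two distances a *gate* of domain $k$. In a gate, only $\chi_k$ and the auxiliary cutoff of the same component vary.

Let $\mathcal H=\bigoplus_kL^2(\epsilon^{-1/2}\Sigma\times I_k)$. Define the isometry $J(t):L^2(\Omega)^2\to\mathcal H$ and the reference state by

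$$
(Ju)_k=e^{i\mu_kt}\chi_ku_{j(k)},\qquad \Psi^0_j=(J^*\phi)_j=\sum_{j(k)=j}e^{-i\mu_kt}\chi_k\phi_k . \tag{6}
$$

The terms in the sum have disjoint supports, so the densities $|\Psi_j^0|^2$ are independent of time. An arbitrary constant phase may be added to each $\mu_kt$ without changing any estimate below.

### B. Stiffness of the domain structure

The Bogoliubov operators on $\mathcal H$ are

$$
(L_-f)_k=(-\Delta+W_{j(k)}-\mu_k)f_k,\quad (Mf)_k=\sum_lg_{j(k)j(l)}\phi_k\phi_lf_l,\quad L_+=L_-+2M . \tag{7}
$$

Since $\phi_k>0$, we have $L_-\ge0$. Its kernel is spanned by the $K$ vectors having $\phi_k$ in slot $k$ and zero elsewhere. The operator $T=L_-^{1/2}L_+L_-^{1/2}$, defined by its quadratic form, has discrete spectrum. Write its lowest eigenvalue as $-\Gamma^2$, with $\Gamma\ge0$. From $T\ge L_-^2-2\|M\|L_-$ we get $\Gamma\le\|M\|\le C$.

**Lemma 2.** The operator $T$ is nonnegative on transversely uniform functions. If all $\mathrm{Bo}_k<1$, then $\Gamma=0$. If some $\mathrm{Bo}_k>1$, then $\Gamma\ge c\epsilon$.

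*Proof.* The auxiliary slots are decoupled and positive, so we omit them. Let $\ell_\pm$ be the axial parts of $L_\pm$. It suffices to consider real functions.

Take a smooth partition $\vartheta_0^2+\sum_{k=1}^{K-1}\vartheta_k^2=1$ on the scale $\epsilon^{-1/2}$, with $\vartheta_k=1$ within $\epsilon^{-1/2}$ of wall $k$ and $\vartheta_k=0$ beyond twice that distance. The vector $\tau_k=\vartheta_k\phi'$ describes a displacement of this wall. Differentiating Eq. (5) gives $(\ell_+\phi')_l=-\epsilon V'_{j(l)}\phi_l$ near the wall. With Lemma 1(i), this yields

$$
\|\tau_k\|^2=\tfrac12\sigma_k+o(1),\qquad \|\ell_+\tau_k\|=O(\epsilon^{3/4}),
$$

$$
\langle\tau_k,\ell_+\tau_k\rangle=-\epsilon\sum_l\int\vartheta_k^2V'_{j(l)}\phi_l\phi_l'+\int\vartheta_k'^2|\phi'|^2=-\tfrac12\epsilon b_k+o(\epsilon). \tag{8}
$$

Let $h$ be orthogonal to all $\tau_k$, and let $\|h\|_*$ be its norm over the supports of $\vartheta_1,\dots,\vartheta_{K-1}$. Integration by parts gives

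$$
D:=\langle h,\ell_+h\rangle=\sum_{k\ge0}\langle\vartheta_kh,\ell_+\vartheta_kh\rangle+O(\epsilon)\|h\|_*^2 .
$$

By the spectral gap of $\ell^Y$, each term with $k\ge1$ is at least $c\|\vartheta_kh\|^2-o(1)\|h\|_*^2$. Each $\vartheta_0h_k$ splits into disjoint pieces in domain $k$ and in its barrier. On the former we use $\ell_-\ge0$, and on the latter $\ell_-\ge2\omega_0$. The off-diagonal terms of $M$ contain a minority amplitude, which is $o(1)$ there, and can be absorbed. Thus

$$
D\ge c\|h\|_*^2+c\sum_k\|h_k\|^2_{\rm barrier},\qquad D\ge[1-o(1)]\sum_k2g_k\int_{B_k}\phi_k^2h_k^2, \tag{9}
$$

where $B_k$ is the part of domain $k$ on which $\vartheta_0=1$.

The first bound gives $\int\phi_kh_k=\int_{B_k}\phi_kh_k+O(\epsilon^{-1/4}D^{1/2})$. Let $d_k$ be the length, in $Z$, of the part of domain $k$ where $n_k>0$. The second bound and the Schwarz inequality give

$$
D\ge[1-o(1)]\sum_k\frac{2\epsilon g_k}{d_k}\left(\int\phi_kh_k\right)^2 . \tag{10}
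$$

At a free edge, Eq. (10) requires that the region outside the cloud be negligible. Let $\tilde h$ be $\vartheta_0h_1$ restricted to domain 1. The nonnegative term dropped above satisfies $\langle\tilde h,\ell_-\tilde h\rangle=\int\phi_1^2|(\tilde h/\phi_1)'|^2\le CD$. Integrating from the wall and using Lemma 1(iii) gives $|\tilde h|\le C(D/\epsilon)^{1/2}$. Beyond any fixed distance in $Z$ from the cloud, the contribution to $\int\phi_1h_1$ is therefore exponentially small relative to $D^{1/2}$, as required.

Now write a general vector as $f=\sum s_k\tau_k+h$. The cross terms in the quadratic form are $O(\epsilon^{3/4}|s|\,\|h\|_*)$, so

$$
\langle f,\ell_+f\rangle\ge-\tfrac12\epsilon\sum_kb_ks_k^2-o(\epsilon)|s|^2+[1-o(1)]D . \tag{11}
$$

Suppose that $f\perp\ker\ell_-$. Put $s_0=s_K=0$, $n_k^+=n_k(Z_k)$, and $n_k^-=n_k(Z_{k-1})$. Then $\int\phi_kh_k=\frac12(n_k^+s_k-n_k^-s_{k-1})+o(|s|)$. Equations (10) and (11) give $\langle f,\ell_+f\rangle\ge\frac12\epsilon\sum_kQ_k-o(\epsilon)|s|^2$, where

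$$
\frac{Q_k}{g_k}=\frac{(n_k^+s_k-n_k^-s_{k-1})^2}{d_k}-n_k^+n_k'(Z_k)s_k^2+n_k^-n_k'(Z_{k-1})s_{k-1}^2 .
$$

For a domain without a free edge, concavity gives $n_k'(Z_k)\le(n_k^+-n_k^-)/d_k\le n_k'(Z_{k-1})$. Hence

$$
Q_k\ge\frac{g_kn_k^+n_k^-}{d_k}(s_k-s_{k-1})^2 . \tag{12}
$$

For a free edge, $Q_1=g_1n_1^+[n_1^+/d_1-n_1'(Z_1)]s_1^2$, whose coefficient is positive by strict concavity. The same applies to $Q_K$. Thus $\sum Q_k$ is positive definite: each domain acts as a spring of positive stiffness, whatever the force. Since the range of $\ell_-^{1/2}$ is orthogonal to $\ker\ell_-$, the first assertion follows.

On a nonuniform transverse mode, $L_\pm=\ell_\pm+\epsilon\lambda'$ with $\lambda'\ge\lambda$. If all $b_k<\lambda\sigma_k$, Eq. (11) and $\|f\|^2\ge\sum s_k^2\|\tau_k\|^2$ show that $L_+\ge0$ on these modes. Hence $\Gamma=0$.

If $b_k>\lambda\sigma_k$, let $f$ be $\tau_k$ times a normalized lowest nonuniform mode, and let $\xi=L_-^{-1/2}f$. Then $\langle\xi,T\xi\rangle=\langle f,L_+f\rangle\le-c\epsilon$ and $\|\xi\|^2\le C/\epsilon$. Hence $\Gamma^2\ge c\epsilon^2$. ∎

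### C. Growth of small fluctuations

Up to an exponentially small potential, the linearization of Eq. (1) about $\Psi^0$ is

$$
i\partial_tu=(-\Delta+W)u+2J^*M\,\mathrm{Re}(Ju). \tag{13}
$$

Its coefficients oscillate at several frequencies, and its energetic excitations pass between domains. We must show that it grows essentially no faster than the static problem (7). Put $\gamma_0=1+2\|M\|$ and $\|f\|_n=\|(1+L_-)^{n/2}f\|$. The norm $\|\cdot\|_1$ is uniformly equivalent to the $H^1$ norm.

**Lemma 3.** Let $\zeta=\omega+i\gamma$ with $\omega\ge0$ and $\Gamma<\gamma\le\gamma_0$. Suppose that

$$
\pm\zeta v_\pm=L_-v_\pm+M(v_++v_-)+S_\pm, \tag{14}
$$

and set $\beta=\|S_+\|_{-1}+\|S_-\|_{-1}$. Then

$$
\|v_+\|^2+\|v_-\|^2\le
\begin{cases}
C(\gamma-\Gamma)^{-8}\beta^2,&\omega\le\omega_0,\\[2pt]
C\left(\|v_+\|^2-\|v_-\|^2\right)+C'\beta^2,&\omega\ge\omega_0 .
\end{cases} \tag{15}
$$

*Proof.* For $p=v_++v_-$ and $q=v_+-v_-$,

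$$
\zeta p=L_-q+S_+-S_-,\qquad \zeta q=L_+p+S_++S_- . \tag{16}
$$

Let $A=\langle q,L_-q\rangle$ and $\alpha=A^{1/2}+\beta$. Assume first that $\omega\le\omega_1:=1+\omega_0+4\|M\|$.

Equation (16) gives $|\zeta|\|p\|_{-1}\le\alpha$ and $|\zeta|\|q\|_{-2}\le C\|p\|+\beta$. The spectral theorem gives $\|q\|_1\le C(\|q\|_{-2}+A^{1/2})$. Therefore $|\zeta|\|q\|_1\le C(\|p\|+\alpha)$, and the second equation in (16) gives the same bound for $\|p\|_1$. From $\|p\|^2\le\|p\|_1\|p\|_{-1}$ we get $\|p\|\le C\alpha/|\zeta|$, and so

$$
|\zeta|\,\|p\|_1+|\zeta|^2\|q\|_1\le C\alpha . \tag{17}
$$

For $\omega\le\omega_0$, put $q_0=(1+L_-)^{-1}(S_+-S_-)$, $\tilde q=q+q_0$, and $f=L_-\tilde q=\zeta p-q_0$. Then $\|q_0\|_1\le\beta$, $\|f\|_1\le C\alpha$, and $\|\zeta^2\tilde q-L_+f\|_{-1}\le C\beta$. Pairing with $f$ gives

$$
|\zeta^2\tilde A-\langle f,L_+f\rangle|\le C\alpha\beta,\qquad \tilde A=\langle\tilde q,L_-\tilde q\rangle .
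$$

By the definition of $\Gamma$, $\langle f,L_+f\rangle\ge-\Gamma^2\tilde A$. The distance from $\zeta^2$ to $[-\Gamma^2,\infty)$ is at least $(\gamma-\Gamma)^2$, so $(\gamma-\Gamma)^2\tilde A\le C\alpha\beta$. Since $\alpha\le\tilde A^{1/2}+2\beta$, we obtain $\alpha\le C(\gamma-\Gamma)^{-2}\beta$. Equation (17) proves the first case.

For $\omega_0\le\omega\le\omega_1$, pair the first equation in (16) with $q$ and divide by $\zeta$. This gives

$$
\|v_+\|^2-\|v_-\|^2=\mathrm{Re}\langle q,p\rangle\ge\frac{\omega A}{|\zeta|^2}-C\alpha\beta\ge c\alpha^2-C\beta^2,
$$

and Eq. (17) proves the claim.

For $\omega\ge\omega_1$, inverting $\zeta+L_-$ in the equation for $v_-$ gives $\|v_-\|\le\frac14\|p\|+\beta$. Thus $\|v_-\|\le\frac13\|v_+\|+\frac43\beta$, which again implies the claim. ∎

**Proposition.** There is $a_1>0$ such that every $H^2$ solution of Eq. (13) satisfies

$$
\|u(t_0+t)\|_{H^2}\le C(1+t)^9e^{\Gamma t}\|u(t_0)\|_{H^2} \tag{18}
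$$

for all $t_0$ and all $t\ge0$ with $1+t\le e^{a_1/\epsilon}$.

*Proof.* For $\Gamma<\gamma\le\gamma_0$, consider the damped and forced equation

$$
(i\partial_t+i\gamma)U=(-\Delta+W)U+2J^*M\,\mathrm{Re}(JU)+\mathcal F, \tag{19}
$$

assuming at first that $U\in L^2(\mathbb R;H^2)$. Let $\|\cdot\|_{\rm st}$ be the space-time $L^2$ norm, and set $\mathcal E=\|\mathcal F\|_{\rm st}+e^{-c/\epsilon}\|U\|_{\rm st}$ with $c$ sufficiently small. A hat denotes the unitary Fourier transform in time with kernel $e^{iEt}$.

*Step 1: low energies do not reach the gates.* Let $G$ be a gate of domain $k$, and let $j=j(k)$. Within $\eta/(2\epsilon)$ of $G$, the coupling term in the equation for $U_j$ contains the exponentially small factor $\phi_k$. In this region,

$$
(-\Delta+W_j-E-i\gamma)\hat U_j=\hat{\mathcal F}_G,\qquad\|\mathcal F_G\|_{\rm st}\le C\mathcal E .
$$

For $E\le\mu_k+\omega_0$, Lemma 1 gives $W_j-E\ge\omega_0$. Take $\kappa^2=\omega_0/4$ and the weight $w=\max\{e^{-\kappa\,\mathrm{dist}(z,G)}-e^{-\kappa\eta/(2\epsilon)},0\}$. Pairing with $w^2\hat U_j$ and taking the real part gives

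$$
\|\nabla(w\hat U_j)\|^2+\omega_0\|w\hat U_j\|^2\le\|w'\hat U_j\|^2+\|w\hat U_j\|\,\|\hat{\mathcal F}_G\| .
$$

Since $w'^2\le\frac12\omega_0(w^2+e^{-\kappa\eta/\epsilon})$, it follows that

$$
\int_{-\infty}^{\mu_k+\omega_0}\|\hat U_j(E)\|_{H^1(G)}^2\,dE\le C\mathcal E^2 . \tag{20}
$$

*Step 2: transformation to the static problem.* The vector $v=JU$ satisfies

$$
(i\partial_t+i\gamma)v=L_-v+M(v+\bar v)+S,\qquad S=S^{\rm g}+S^{\rm r},
$$

$$
S^{\rm g}_k=e^{i\mu_kt}[\Delta,\chi_k]U_{j(k)},\qquad S^{\rm r}=J\mathcal F+(JJ^*-1)M(v+\bar v).
$$

The operator $JJ^*-1$ annihilates vectors whose $k$th entry is supported where $\chi_k=1$. Elsewhere $\phi_k$ is exponentially small, so $\|S^{\rm r}\|_{\rm st}\le C\mathcal E$. The identity $[\Delta,\chi]U=2\partial_z(U\partial_z\chi)-U\partial_z^2\chi$ gives $\|S^{\rm g}\|_{-1}\le C\epsilon\|U\|$.

The functions $v_+=\hat v(\omega)$ and $v_-=\overline{\hat v(-\omega)}$ solve Eq. (14) with $S_+=\hat S(\omega)$ and $S_-=\overline{\hat S(-\omega)}$. For $|\omega|\le\omega_0$, the source $\hat S^{\rm g}$ involves only the energies covered by Eq. (20). Hence

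$$
\int_0^{\omega_0}\beta^2d\omega\le C\mathcal E^2,\qquad\int_{\omega_0}^\infty\beta^2d\omega\le C\mathcal E^2+C\epsilon^2\|U\|_{\rm st}^2 . \tag{21}
$$

*Step 3: high-energy currents cancel.* Let $\Theta(\omega)=\mathrm{sgn}\,\omega$ for $|\omega|>\omega_0$, and $\Theta=0$ otherwise. Pair Eq. (14) with $v_\pm$, add the imaginary parts, and integrate:

$$
\gamma\int_{\omega_0}^\infty\left(\|v_+\|^2-\|v_-\|^2\right)d\omega=\int\Theta(\omega)\,\mathrm{Im}\langle\hat v,\hat S\rangle\,d\omega . \tag{22}
$$

The contribution of $S^{\rm r}$ is at most $C\mathcal E\|U\|_{\rm st}$. In a gate of domain $k$, the squares of the two varying cutoffs sum to one. Since $\hat v_k(\omega)=\chi_k\hat U_j(\mu_k+\omega)$, that gate contributes

$$
\int dE\,[\Theta(E-\mu_k)-\Theta(E-\mu_*)]\int_G\partial_z(\chi_k^2)\,\mathrm{Im}\left(\overline{\hat U_j}\,\partial_z\hat U_j\right).
$$

The bracket vanishes for $E>\mu_k+\omega_0$: an energetic excitation carries the same Bogoliubov norm on both sides of the gate. By Eq. (20), the remaining energies contribute at most $C\mathcal E^2$.

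Integrating Eq. (15) and using Eqs. (21) and (22), we find

$$
\|U\|_{\rm st}^2\le C(\gamma-\Gamma)^{-8}\mathcal E^2+C\gamma^{-1}\mathcal E\|U\|_{\rm st}+C\epsilon^2\|U\|_{\rm st}^2 .
$$

For a sufficiently small $a_1$ and $\gamma-\Gamma\ge e^{-a_1/\epsilon}$, the terms containing $U$ on the right can be absorbed. This leaves

$$
\|U\|_{\rm st}\le C(\gamma-\Gamma)^{-4}\|\mathcal F\|_{\rm st}. \tag{23}
$$

*Step 4: the initial-value problem.* At $\gamma=\gamma_0$, the retarded solution operator $\mathcal F\mapsto U$ is bounded in $\|\cdot\|_{\rm st}$, because $d\|U\|/dt\le-\|U\|+\|\mathcal F\|$.

Whenever this operator is bounded, it obeys Eq. (23). Indeed, if $\mathcal F$ is smooth and compactly supported in time, $\partial_tU$ solves Eq. (19) with a source bounded by $\|\partial_t\mathcal F\|+C\|U\|$. Thus $\partial_tU$ and $\Delta U$ are square integrable, and Eq. (23) applies. General $\mathcal F$ follow by density.

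A Neumann series then extends boundedness to smaller $\gamma$, in steps of at least $ce^{-4a_1/\epsilon}$. The retarded solution therefore satisfies Eq. (23) for all $\gamma\in[\Gamma+e^{-a_1/\epsilon},\gamma_0]$.

Apply this to $e^{-\gamma(t'-t_0)}u(t')$, multiplied by a cutoff that rises from zero to one on $t_0\le t'\le t_0+1$. The source has norm at most $C\|u(t_0)\|$. Over a unit time, $\|u\|$ changes by at most a constant factor. Choosing $\gamma=\Gamma+(1+t)^{-1}$ gives

$$
\|u(t_0+t)\|\le C(1+t)^4e^{\Gamma t}\|u(t_0)\| .
$$

Finally, $\partial_tu$ solves Eq. (13) with a source bounded by $C\|u\|$. Duhamel's formula bounds $\|\partial_tu\|$ by the right side of Eq. (18), and Eq. (13) then bounds $\|\Delta u\|$. ∎

### D. Center of mass motion and critical gradient

Let $N_j=\|\Psi_j\|^2$ and $z_j=N_j^{-1}\int z|\Psi_j|^2$. We can now state the main result.

**Theorem.** For every stack there are constants $a,\delta_0,c,C>0$ such that the following hold for all sufficiently small $\epsilon$.

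(a) Suppose that all $\mathrm{Bo}_k<1$, which is always true in one dimension. If $e^{-a/\epsilon}\le\delta\le\delta_0$ and $\|\Psi(0)-\Psi^0(0)\|_{H^2}\le\delta$, then the solution of Eq. (1) exists for $0\le t\le\delta^{-1/21}$ and satisfies

$$
\|\Psi(t)-\Psi^0(t)\|_{H^2}\le\delta^{1/2},\qquad|z_j(t)-z_j(0)|\le C(\delta/\epsilon)^{1/2}. \tag{24}
$$

In particular, for $\delta=e^{-a/\epsilon}$, the change in $z_2-z_1$ is exponentially small up to the time $e^{a/(21\epsilon)}$.

(b) Suppose that some $\mathrm{Bo}_k>1$. Then there is a solution with $\|\Psi(0)-\Psi^0(0)\|_{H^2}\le Ce^{-a/\epsilon}$ whose $L^2$ distance from all transversely uniform fields reaches $c\epsilon^{10}$ within a time $C\epsilon^{-2}$.

*Proof.* The residual of $\Psi^0$ in Eq. (1) comes from the terms $[\Delta,\chi_k]\phi_k$ and from the difference between $W_j$ and $V_j+\sum_lg_{jl}|\Psi_l^0|^2$. By Lemma 1, both are exponentially small with two derivatives and vanish near the tube ends. The volume of $\Omega$ is polynomial in $1/\epsilon$, and $\Psi^0$ has two uniformly bounded derivatives. Hence, for a sufficiently small $a<a_1$, the difference $u=\Psi-\Psi^0$ solves Eq. (13) with a source $\mathcal R$ satisfying

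$$
\|\mathcal R\|_{H^2}\le C\left(\|u\|_{H^2}^2+e^{-2a/\epsilon}\right)\quad\text{when }\|u\|_{H^2}\le1 . \tag{25}
$$

(a) Here $\Gamma=0$ by Lemma 2. While $\|u\|_{H^2}\le\delta^{1/2}$ and $t\le\delta^{-1/21}$, Duhamel's formula and Eq. (18) give

$$
\|u(t)\|_{H^2}\le C(1+t)^{10}\delta\le C\delta^{11/21}\le\tfrac12\delta^{1/2},
$$

provided that $\delta_0$ is small. By continuity, the solution and the bound persist over the whole interval.

The Schwarz inequality gives $\left|\int z(|\Psi_j|^2-|\Psi_j^0|^2)\right|\le C\epsilon^{-1}(\delta N_j)^{1/2}$. The densities of $\Psi^0$ are static, and $N_j\ge c/\epsilon$ is conserved. This proves Eq. (24).

(b) We use the usual bootstrap from linear to nonlinear instability [17]. Choose a real eigenvector $\xi$ of $T$ with eigenvalue $-\Gamma^2$ lying in a single transverse mode. By Lemma 2 this mode is nonuniform. Its transverse eigenvalue is at most $2\|M\|$, since otherwise $L_+$ would be positive on it. The vector

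$$
v_0=L_-^{1/2}\xi+i\Gamma L_-^{-1/2}\xi
$$

satisfies $i\Gamma v_0=L_-v_0+2M\,\mathrm{Re}\,v_0$, and its auxiliary entries vanish. Normalize it to $\|v_0\|=1$. Its second derivatives then have norm at most $C$.

The weighted estimate of Step 1, with the weight held constant from the gate to the Dirichlet end, shows that each entry is exponentially small where $\chi_k\ne1$. Its axial differential equation gives the same for three derivatives. Consequently $u_1=e^{\Gamma t}J^*v_0$ has norm $[1+o(1)]e^{\Gamma t}$ and solves Eq. (13) with an $H^2$ error $O(e^{-c/\epsilon}e^{\Gamma t})$. Decrease $a$, if necessary, so that $a\le c$.

Put $\delta=e^{-a/\epsilon}$ and $\delta_t=\delta e^{\Gamma t}$, and take $u(0)=\delta u_1(0)$. While $\delta_t$ is small and $\|u-\delta u_1\|_{H^2}\le\delta_t/2$, Eqs. (18) and (25) give

$$
\|u-\delta u_1\|_{H^2}\le C\int_0^t(1+t-t')^9e^{\Gamma(t-t')}\delta_{t'}^2\,dt'\le C\Gamma^{-10}\delta_t^2 .
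$$

For a small constant $c_1$, this stays below $\delta_t/4$ until $\delta_t=c_1\Gamma^{10}\ge c\epsilon^{10}$. That value is reached by the time $a/(\epsilon\Gamma)\le C\epsilon^{-2}$. Since $\Psi^0$ is transversely uniform and $u_1$ is orthogonal to all such fields, the required distance is then at least $\delta_t/2$. ∎

We close by expressing the threshold in laboratory units. For the states of Ref. [3], component $j$ feels the force $j\mu_{\rm B}B'/2$. In a circular tube of radius $R$, the lowest nonzero transverse eigenvalue is $(1.841/R)^2$. At a wall where the trap force vanishes and the gradient presses the components together,

$$
\mathrm{Bo}=\frac{\mu_{\rm B}|B'|\,|2n^{(2)}-n^{(1)}|}{2\sigma}\left(\frac{R}{1.841}\right)^2, \tag{26}
$$

where $n^{(j)}$ is the density of component $j$ beside the wall. The domain width does not appear.

The experiment of Ref. [3] had radial harmonic confinement, atom loss, and strongly excited domains, so it lies outside the theorem. The following comparison is only an order-of-magnitude estimate. Its parameters give Thomas-Fermi values $\mu/h\simeq2.5$ kHz and $R\simeq5.6\ \mu$m. The barrier height is $E_b=(a_{12}/\sqrt{a_{11}a_{22}}-1)\mu\simeq h\times42$ Hz. With the weak-segregation tension $\sigma\simeq n\hbar\sqrt{E_b/2m}$ [18], Eq. (26) reaches one at about 80 mG/cm.

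This value lies between 15 mG/cm, where almost no relative motion was observed, and 500 mG/cm, where the simulated components passed each other and separated after about 60 ms. It is far below the 2000 mG/cm obtained there by comparing the Zeeman and interaction energies.

## IV. CONCLUSIONS

We have proved that any hydrostatic stack of immiscible domains blocks relative flow for an exponentially long time when every wall has a Bond number below one. It is unstable when one wall has a Bond number above one. For small $\epsilon$, lasting suppression is therefore controlled by the wall tension and the cross section, with no restriction on the Zeeman energy across a domain. The lower bound on the lifetime has the same form in the inverse force as the Fowler-Nordheim estimate [2], and it holds with moving walls, sound, and nonlinear interactions included.

The constant in the exponent is not optimized, and the case $\max_k\mathrm{Bo}_k=1$ is not decided. Exponentially long times require exponentially well-prepared states, while larger perturbations are controlled for the shorter times in part (a). Part (b) establishes the onset of instability and does not describe the subsequent separation. Radial harmonic confinement and a suddenly applied gradient remain to be treated.
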